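\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{preremark}{Remark}[section]
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newcommand{\noi}{\noindent}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{A Pathwise Proof of the Central Limit Theorem for\\ Heavy-Tailed Workload under Admission Control}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budhiraja, Pipiras and Song proved a functional central limit theorem for the work brought to $d$ stations by heavy-tailed sessions whose arrival rate is regulated by feedback. We give a short proof of their theorem under the same hypotheses. Slicing each session according to its age expresses the fluctuations as an ordinary integral of centered Poisson processes, and the feedback affects only the points at which these processes are evaluated. A single application of Doob's inequality then bounds the fluctuations and reduces their convergence to Donsker's theorem for the Poisson process. The proof needs no stochastic calculus, stopping times or tightness estimates. We also give brief derivations of moment stabilization and of the fractional Ornstein-Uhlenbeck limit.\\

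\noi {\bf AMS 2020 subject classifications:} 60F17, 60G22, 60G57, 90B15.

\noi {\bf Keywords:} infinite source Poisson model, heavy tails, admission control, random time change, Donsker's theorem, fractional Ornstein-Uhlenbeck process.
\end{abstract}

\section{Introduction}\label{sec1}

In the infinite source Poisson model of network traffic, sessions start at random times and each transmits at unit rate until it ends. If the session lengths have infinite variance and the arrival rate is constant and large enough, the cumulative input is approximately a fractional Brownian motion; see \cite{KT,K,MRRS}. Kurtz \cite{K} also obtained limit theorems for arrival rates that depend on the state, with the law of a session held fixed. Budhiraja, Pipiras and Song \cite{BPS} combined state dependence with the heavy-tailed scaling, and it is their model that we consider.

There are $d$ stations. In the $n$th system, session lengths have the law
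\[
\nu_n(dr)=(\beta-1)n\theta(n\theta r+1)^{-\beta}dr,\qquad \beta\in(2,3),\ \theta>0.
\]
Sessions arrive at each station at rate $n^\alpha f(t,y)$, where $y$ is the scaled cumulative input averaged over the stations and
\[
f(t,y)=\exp\{-g(y-bt)\},\qquad b>0.
\]
The admission control policy $g$ thus steers the input towards the line $bt$. The standing hypotheses of \cite{BPS}, which are also ours, are as follows.

\begin{assumption}\label{ass}
The exponent $\alpha$ satisfies $\beta-1<\alpha<\min\{3\beta-5,\,5-\beta\}$. The policy $g:\RR\to\RR$ is twice differentiable and vanishes at $0$, and there are constants $0<\ell\le L<\infty$ with $\ell\le g'\le L$ and $|g''|\le L$ on $\RR$.
\end{assumption}

The main result of \cite{BPS}, Theorem \ref{CLT} below, says that the centered and normalized input converges to the solution of a linear equation with Gaussian noise. In their proof, the only one we know of, the noise is a stochastic integral whose integrand depends both on the terminal time and on a random clock. Tightness is proved twice, from fourth moment bounds that rest on the Burkholder-Davis-Gundy inequality and an appendix of integral estimates. The random clock is then replaced by its limit through an $L^2$ comparison, and the finite-dimensional distributions are identified by a central limit theorem for Poisson integrals.

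We replace all of these steps by one observation. The work that a session has contributed is the measure of the set of ages $x$ that it has lived through. The noise is therefore of the form
\begin{equation}\label{idea}
R_n(t)=\int_0^t W_n(\Lambda_n(t-x),x)\,dx,
\end{equation}
where $\Lambda_n$ is the random clock and $W_n(\cdot,x)$ is a centered and scaled Poisson process that counts the sessions longer than $x$. The field $W_n$ does not involve the feedback, and a supremum over its first argument removes the clock. By Doob's inequality this supremum is of order $x^{-(\beta-1)/2}$, which is integrable at $0$ exactly when $\beta<3$. This bounds $R_n$. The same inequality lets us round $x$ to a finite grid, uniformly in $n$, after which $R_n$ is a continuous function of the clock and of finitely many Poisson processes.

The ingredients have precedents. Glynn and Whitt \cite{GW} studied infinite-server queues with finitely many service times by continuous mapping. Two-parameter fields indexed by arrivals and service times are used in \cite{KP,PW}, and shot noise is treated as an integral functional of a counting process in \cite{I}. Integrability of the square root of a tail is the condition that governs the $L^1$ central limit theorem for empirical distribution functions \cite{BGM}. The centering, and the treatment of the drift by Gronwall's lemma and Taylor's formula, follow \cite{BPS} and the classical time change method of \cite[Chapter 11]{EK}. Our contribution is the use of \eqref{idea} to handle the heavy tails and the feedback together.

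Section \ref{sec2} describes the model and states the results. Section \ref{sec3} establishes \eqref{idea} and the law of large numbers, and Section \ref{sec4} completes the proof of the central limit theorem. Sections \ref{sec5} and \ref{sec6}, which that proof does not use, concern the behavior of the limit for large times. No result of \cite{BPS} is assumed. Comparisons with that paper refer to its arXiv version.

We write $C_S[0,\infty)$ and $D_S[0,\infty)$ for the spaces of continuous and of right-continuous paths with left limits, with the local uniform and Skorohod topologies, and $\Rightarrow$ for convergence in distribution. For $x\in\RR^d$ let $|x|=\max_i|x_i|$ and $\bar x=d^{-1}\sum_ix_i$. Given a horizon $T$, let $\|x\|=\sup_{t\le T}|x(t)|$. Convolution is $(p*h)(t)=\int_0^tp(x)h(t-x)dx$. Constants $C$ are nonrandom and may depend on $T$ and on the parameters of the model, but not on $n$.

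\section{Model Formulation and Main Results}\label{sec2}

\subsection{The Scaled System}

Let $\xi_{n,1},\dots,\xi_{n,d}$ be independent Poisson random measures on $\RR_+^2$ with intensity $n^\alpha ds\,\nu_n(dr)$. The scaled arrival count and cumulative input at station $i$ are
\begin{align}
X_{n,i}(t)&=n^{-\alpha}\,\xi_{n,i}([0,\Lambda_n(t)]\times\RR_+),\nonumber\\
Y_{n,i}(t)&=n^{1-\alpha}\int_{[0,\Lambda_n(t)]\times\RR_+}r\wedge(t-\gamma_n(s))\,\xi_{n,i}(ds,dr),\label{Y}
\end{align}
where
\[
\lambda_n(t)=f(t,\bar Y_n(t)),\qquad \Lambda_n(t)=\int_0^t\lambda_n(s)ds,\qquad\gamma_n=\Lambda_n^{-1}.
\]
An atom $(s,r)$ represents a session of length $r$ that starts at time $\gamma_n(s)$. These equations determine the system recursively, one atom at a time. There is no explosion, since $f(t,y)\le f(t,0)$ for $y\ge0$. The paths of $Y_{n,i}$ are continuous and nonnegative.

It is convenient to set
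\[
\delta=\beta-2\in(0,1),\qquad a=\frac1{\theta\delta},\qquad c_n=n^{(\alpha+\beta-3)/2},\qquad \eps_n=n^{-(\alpha-\beta+1)/2}.
\]
The three restrictions on $\alpha$ in Assumption \ref{ass} say, respectively, that
\begin{equation}\label{rates}
\eps_n=n^\delta/c_n\to0,\qquad c_nn^{-2\delta}\to0,\qquad c_nn^{-1}\to0.
\end{equation}
We will also use the functions
\begin{equation}\label{pm}
p(x)=(\theta x)^{-\delta},\qquad m(x)=-ap'(x)=(\theta x)^{1-\beta},\qquad x>0.
\end{equation}

\subsection{Main Results}

The fluid limit is described by
\begin{equation}\label{ode}
\dot U(t)=af(t,U(t)),\qquad U(0)=0.
\end{equation}

\begin{proposition}\label{fluid}
Equation \eqref{ode} has a unique solution on $\RR_+$. The function $U(t)-bt$ is bounded, and is identically zero if $b=a$. The rate $\lambda(t)=f(t,U(t))$ moves monotonically from $\lambda(0)=1$ to the limit $b/a$.
\end{proposition}

Put
\[
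\Lambda(t)=\int_0^t\lambda(s)ds=\frac{U(t)}a,\qquad\gamma=\Lambda^{-1},\qquad \kappa(t)=-af_y(t,U(t))=a\lambda(t)g'(U(t)-bt).
\]
The function $\kappa$ is continuous and $\kappa_*=\inf_{t\ge0}\kappa(t)>0$.

\begin{theorem}\label{LLN}
For every $T>0$ and $i=1,\dots,d$,
\[
\EE\|X_{n,i}-U/a\|+\EE\|Y_{n,i}-U\|\le Cn^{-(\beta-2)}.
\]
In particular, $n^q\|\bar Y_n-U\|\to0$ in probability for each $q<\beta-2$.
\end{theorem}

For $x\in C_{\RR^d}[0,\infty)$, the system $z_i(t)=x_i(t)-\int_0^t\kappa(s)\bar z(s)ds$, $1\le i\le d$, has the unique continuous solution $z=\psi(x)$ given by
\begin{equation}\label{psi}
z_i(t)=x_i(t)-\int_0^t\kappa(s)\phi_t(s)\bar x(s)ds,\qquad\phi_t(s)=\exp\Big\{-\int_s^t\kappa(v)dv\Big\}.
\end{equation}
The map $\psi$ is linear, and it is continuous because $\|\psi(x)\|\le2\|x\|$ for every $T$. By the case $d=1$, there is a unique continuous $V$ with
\begin{equation}\label{V}
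V(t)=-\int_0^t\kappa(s)V(s)ds-a(p*\lambda)(t).
\end{equation}
Define $\mathbf Z_n=(Z_{n,1},\dots,Z_{n,d})$ by
\[
Z_{n,i}(t)=c_n\big(Y_{n,i}(t)-U(t)-n^{-\delta}V(t)\big).
\]
Let $\Sigma_1,\dots,\Sigma_d$ be independent Gaussian random measures on $\RR_+^2$ with control measure $ds\,(\beta-1)\theta^{1-\beta}r^{-\beta}dr$, and let
\begin{equation}\label{R}
R_i(t)=\int_{[0,\Lambda(t)]\times\RR_+}r\wedge(t-\gamma(s))\,\Sigma_i(ds,dr).
\end{equation}
We work with the continuous version of $\mathbf R=(R_1,\dots,R_d)$ provided by Lemma \ref{noise}. The following is the main theorem \cite[Theorem 2.3]{BPS}.

\begin{theorem}\label{CLT}
$\mathbf Z_n\Rightarrow\mathbf Z$ in $C_{\RR^d}[0,\infty)$, and hence in $D_{\RR^d}[0,\infty)$, where $\mathbf Z=\psi(\mathbf R)$ is the unique continuous solution of
\[
Z_i(t)=R_i(t)+a\int_0^tf_y(s,U(s))\bar Z(s)ds,\qquad i=1,\dots,d.
\]
\end{theorem}

The last two results concern the station average $\bar Z$ at large times.

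\begin{theorem}\label{mom}
The variance of $\bar Z$ is bounded:
\[
\sup_{t\ge0}\EE\,\bar Z(t)^2\le\max\{1,b/a\}\,\frac{\theta^{1-\beta}\,\Gamma(3-\beta)}{d(\beta-2)\,\kappa_*^{4-\beta}}.
\]
\end{theorem}

The bound in \cite[Theorem 2.4]{BPS} has $2$ in place of $\max\{1,b/a\}$. It follows from ours when $b\le2a$, and Remark \ref{sharp} shows that it needs the larger factor when $b>2a$.

Now let $b=a$, so that $\lambda\equiv1$ and $\kappa\equiv ag'(0)$. Let $B_H$ be a standard fractional Brownian motion with $H=(4-\beta)/2$, and define $\sigma>0$ by $\sigma^2H(2H-1)=\theta^{1-\beta}/(d\delta)$. Let $(Z_\infty(0),B_H)$ be centered and jointly Gaussian, with
\begin{equation}\label{init}
\begin{split}
\EE\,Z_\infty(0)^2&=\frac ad\int_0^\infty\!\!\int_0^\infty e^{-\kappa(v+w)}p(|v-w|)\,dv\,dw,\\
\EE\,Z_\infty(0)B_H(t)&=\frac a{\sigma d}\int_0^t\!\int_0^\infty e^{-\kappa v}p(v+w)\,dv\,dw.
\end{split}
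\end{equation}
The fractional Ornstein-Uhlenbeck process $Z_\infty$ is the solution of
\begin{equation}\label{fou}
Z_\infty(t)=Z_\infty(0)-\kappa\int_0^tZ_\infty(s)ds+\sigma B_H(t).
\end{equation}

\begin{theorem}\label{OU}
If $b=a$, then $Z_\infty$ is stationary and $\bar Z(T+\cdot)\Rightarrow Z_\infty$ in $C_\RR[0,\infty)$ as $T\to\infty$.
\end{theorem}

\section{Law of Large Numbers}\label{sec3}

\noi{\bf Proof of Proposition \ref{fluid}:}
In terms of $u(t)=U(t)-bt$, equation \eqref{ode} reads $\dot u=ae^{-g(u)}-b$, $u(0)=0$. The right-hand side is continuously differentiable and strictly decreasing in $u$, and it has exactly one zero $K$. The unique local solution therefore moves monotonically towards $K$ without crossing it, so it is global and converges to $K$. Finally, $\lambda=e^{-g(u)}$, $e^{-g(K)}=b/a$, and $K=0$ if $b=a$. $\Box$

\medskip

In this section and the next, fix $T>0$ and put $M=Te^{-g(-bT)}$. Assumption \ref{ass} gives
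\begin{equation}\label{bdd}
f+|f_y|+|f_{yy}|\le C\ \text{ on }[0,T]\times\RR_+,\qquad \Lambda_n(T)\le M,\qquad\Lambda(T)\le M.
\end{equation}
Let $p_n(x)=p(x+\frac1{n\theta})$ and $m_n(x)=m(x+\frac1{n\theta})$. The mean of $\xi_{n,i}([0,u]\times(x,\infty))$ is $n^\alpha u(1+n\theta x)^{1-\beta}=\eps_n^{-2}u\,m_n(x)$. Define
\begin{align}
W_{n,i}(u,x)&=\eps_n\big\{\xi_{n,i}([0,u]\times(x,\infty))-\eps_n^{-2}u\,m_n(x)\big\},\nonumber\\
R_{n,i}(t)&=\int_0^tW_{n,i}(\Lambda_n(t-x),x)\,dx,\label{Rn}
\end{align}
and $\mathbf R_n=(R_{n,1},\dots,R_{n,d})$.

\begin{lemma}\label{rep}
Along every sample path,
\begin{equation}\label{Yrep}
Y_{n,i}=a\Lambda_n-an^{-\delta}\,p_n*\lambda_n+c_n^{-1}R_{n,i}.
\end{equation}
In particular, $\mathbf R_n$ has continuous paths.
\end{lemma}

\noi{\bf Proof:} For $0\le x\le t$, the conditions $x\le t-\gamma_n(s)$ and $s\le\Lambda_n(t-x)$ are equivalent. Hence
\begin{equation}\label{slice}
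1_{\{s\le\Lambda_n(t)\}}\,\big(r\wedge(t-\gamma_n(s))\big)=\int_0^t1_{\{s\le\Lambda_n(t-x),\ r>x\}}\,dx.
\end{equation}
Sum over the atoms of $\xi_{n,i}$. Since $n^{1-\alpha}\eps_n^{-1}=c_n^{-1}$ and $n^{1-\alpha}\eps_n^{-2}=n^{-\delta}$,
\[
Y_{n,i}(t)=n^{1-\alpha}\int_0^t\xi_{n,i}\big([0,\Lambda_n(t-x)]\times(x,\infty)\big)dx
=c_n^{-1}R_{n,i}(t)+n^{-\delta}(m_n*\Lambda_n)(t).
\]
As $m_n=-ap_n'$ and $p_n(0)=n^\delta$, integration by parts gives $m_n*\Lambda_n=an^\delta\Lambda_n-a\,p_n*\lambda_n$. $\Box$

\medskip

The next lemma is the probabilistic estimate on which Theorem \ref{CLT} rests. Functions of $x$ are taken to be $0$ at $x=\infty$.

\begin{lemma}\label{doob}
For $0<x\le y\le\infty$ and all $n,i$,
\begin{equation}\label{max}
\EE\sup_{u\le M}|W_{n,i}(u,x)-W_{n,i}(u,y)|\le2\sqrt{M(m(x)-m(y))}.
\end{equation}
Consequently, $\sup_n\EE\|\mathbf R_n\|<\infty$.
\end{lemma}

\noi{\bf Proof:} As a function of $u$, the difference is a multiple of a centered Poisson process. Its variance is $u(m_n(x)-m_n(y))$, which is at most $u(m(x)-m(y))$ because $m$ is convex and decreasing. So \eqref{max} follows from Doob's $L^2$ inequality. The clock $\Lambda_n$ maps $[0,T]$ into $[0,M]$, so taking $y=\infty$ gives
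\[
\EE\|R_{n,i}\|\le\int_0^T\EE\sup_{u\le M}|W_{n,i}(u,x)|\,dx\le2\sqrt M\int_0^T(\theta x)^{-(\beta-1)/2}dx.
\]
This is finite since $\beta<3$. $\Box$

\medskip

\noi{\bf Proof of Theorem \ref{LLN}:}
Let $\Delta_n=\bar Y_n-U$. By \eqref{bdd} and $p_n\le p$, we have $|\lambda_n-\lambda|\le C|\Delta_n|$ and $\|p_n*\lambda_n\|\le C$ on $[0,T]$. Subtract $U=a\Lambda$ from \eqref{Yrep} and use $c_n^{-1}\le n^{-\delta}$ to obtain
\[
|Y_{n,i}(t)-U(t)|\le C\int_0^t|\Delta_n(s)|ds+Cn^{-\delta}(1+\|\mathbf R_n\|),\qquad t\le T.
\]
Average over $i$ and apply Gronwall's lemma to bound $\Delta_n$. Substituting that bound back gives
\begin{equation}\label{gron}
\|\Delta_n\|+\|Y_{n,i}-U\|+\|\Lambda_n-\Lambda\|\le Cn^{-\delta}(1+\|\mathbf R_n\|).
\end{equation}
By Lemma \ref{doob}, the right-hand side has mean at most $Cn^{-\delta}$. Finally,
\[
\EE\|X_{n,i}-\Lambda_n\|\le\EE\sup_{u\le M}\big|n^{-\alpha}\xi_{n,i}([0,u]\times\RR_+)-u\big|\le2\sqrt M\,n^{-\alpha/2}
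\]
by Doob's inequality, and $\alpha/2>(\beta-1)/2>\delta$. $\Box$

\section{Central Limit Theorem}\label{sec4}

We first deduce the theorem from the convergence of $\mathbf R_n$, which is proved in Lemma \ref{noise} below.

\medskip

\noi{\bf Proof of Theorem \ref{CLT}:}
Equations \eqref{Yrep} and \eqref{V}, together with $\bar Z_n=c_n(\Delta_n-n^{-\delta}V)$, give
\begin{equation}\label{Zn}
Z_{n,i}(t)=R_{n,i}(t)+e_n(t)-\int_0^t\kappa(s)\bar Z_n(s)ds,
\end{equation}
where
\[
e_n(t)=c_n\int_0^t\big(a\lambda_n-a\lambda+\kappa\Delta_n\big)(s)\,ds+ac_nn^{-\delta}\big(p*(\lambda-\lambda_n)+(p-p_n)*\lambda_n\big)(t).
\]
By Taylor's formula and \eqref{bdd}, the first integrand is at most $C\|\Delta_n\|^2$ in absolute value. Also $\|p*(\lambda-\lambda_n)\|\le C\|\Delta_n\|$. Since $p_n\le p$ is a translate of $p$,
\[
\|(p-p_n)*\lambda_n\|\le C\int_0^T(p-p_n)(x)dx\le C\int_0^{1/(n\theta)}p(x)dx\le Cn^{\delta-1}.
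\]
With \eqref{gron}, these bounds yield
\[
\|e_n\|\le C\,c_n(n^{-2\delta}+n^{-1})\,(1+\|\mathbf R_n\|)^2,
\]
which tends to $0$ in probability by \eqref{rates} and Lemma \ref{doob}. Equation \eqref{Zn} says that $\mathbf Z_n=\psi(\mathbf R_n+(e_n,\dots,e_n))$. Since $T$ is arbitrary, Lemma \ref{noise} and the continuity of $\psi$ give $\mathbf Z_n\Rightarrow\psi(\mathbf R)$. $\Box$

\medskip

We will use Donsker's theorem for the Poisson process (see \cite[Section 14]{B}) in the following form. If $N$ is a unit rate Poisson process, $\eps_n\to0$ and $v_n\to v>0$, then
\begin{equation}\label{donsker}
\big(\eps_n\{N(\eps_n^{-2}v_nu)-\eps_n^{-2}v_nu\}\big)_{u\le M}\Rightarrow\sqrt v\,B\quad\text{in }D_\RR[0,M],
\end{equation}
where $B$ is a standard Brownian motion.

\begin{lemma}\label{noise}
$\mathbf R$ has a continuous version, and $\mathbf R_n\Rightarrow\mathbf R$ in $C_{\RR^d}[0,\infty)$.
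\end{lemma}

\noi{\bf Proof:} We write $\mathbf R$ in the form \eqref{Rn}, round $x$ to a grid, and apply \eqref{donsker}.

\smallskip
\noi\emph{The limit.} The field $W_i(u,x)=\Sigma_i([0,u]\times(x,\infty))$ has covariance $(u\wedge u')(m(x)\wedge m(x'))$. It is thus a Brownian sheet evaluated at $(u,m(x))$, and we take it to be continuous on $\RR_+\times(0,\infty)$. Doob's inequality shows that \eqref{max} holds for $W_i$ too.

Identity \eqref{slice} remains true with $\Lambda,\gamma$ in place of $\Lambda_n,\gamma_n$. For $t\le T$, the indicator on its right-hand side has norm at most $\sqrt{Mm(x)}$ in $L^2$ of the control measure, and this is integrable over $x\in(0,t)$. Integration against $\Sigma_i$ is a linear isometry, so it commutes with the integral in $x$. Hence, for each $t$, almost surely,
\[
R_i(t)=\int_0^tW_i(\Lambda(t-x),x)\,dx.
\]
The right-hand side is continuous in $t$ by dominated convergence, since \eqref{max} shows that $\int_0^T\sup_{u\le M}|W_i(u,x)|dx<\infty$ almost surely.

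\smallskip
\noi\emph{Rounding.} For $k\ge1$ let $x_k=\lceil kx\rceil/k$, and set
\[
R^k_{n,i}(t)=\int_0^tW_{n,i}(\Lambda_n(t-x),x_k)\,dx,\qquad R^k_i(t)=\int_0^tW_i(\Lambda(t-x),x_k)\,dx.
\]
By \eqref{max} with $y=x_k$, both $\EE\|\mathbf R_n-\mathbf R_n^k\|$ and $\EE\|\mathbf R-\mathbf R^k\|$ are at most
\[
\zeta_k=2d\sqrt M\int_0^T\sqrt{m(x)-m(x_k)}\,dx.
\]
This bound does not depend on $n$. It tends to $0$ as $k\to\infty$, by dominated convergence with the majorant $\sqrt m$.

\smallskip
\noi\emph{Convergence for fixed $k$.} Let $J=\lceil kT\rceil$, and let $w_n$ and $w$ be the $\RR^{dJ}$-valued processes with components $W_{n,i}(\cdot,j/k)$ and $W_i(\cdot,j/k)$, for $1\le i\le d$ and $1\le j\le J$. The points $j/k$ cut $(1/k,\infty)$ into $J$ intervals. As $(x,y]$ ranges over these intervals and $i$ over the stations, the processes $W_{n,i}(\cdot,x)-W_{n,i}(\cdot,y)$ are independent. Each has the form \eqref{donsker}, with $v_n=m_n(x)-m_n(y)\to m(x)-m(y)$. They therefore converge jointly to the independent Brownian motions $W_i(\cdot,x)-W_i(\cdot,y)$. Taking partial sums gives $w_n\Rightarrow w$ in $D_{\RR^{dJ}}[0,M]$. By \eqref{gron}, $\Lambda_n$ converges uniformly on $[0,T]$, in probability, to the nonrandom function $\Lambda$. Hence $(w_n,\Lambda_n)\Rightarrow(w,\Lambda)$.

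For $z\in D_{\RR^{dJ}}[0,M]$ and continuous $h:[0,T]\to[0,M]$, put
\[
\Phi(z,h)_i(t)=\int_0^tz_{i,\lceil kx\rceil}(h(t-x))\,dx.
\]
This is continuous in $t$, being a finite sum of convolutions of bounded functions with indicators of intervals. If $\omega_z$ denotes the modulus of continuity of $z$, then
\[
\|\Phi(z',h')-\Phi(z,h)\|\le T\Big(\sup_{u\le M}|z'(u)-z(u)|+\omega_z(\|h'-h\|)\Big).
\]
Skorohod convergence to a continuous limit is uniform, so $\Phi$ is continuous at every $(z,h)$ with $z$ continuous. The continuous mapping theorem gives
\[
\mathbf R_n^k=\Phi(w_n,\Lambda_n)\Rightarrow\Phi(w,\Lambda)=\mathbf R^k.
\]

It follows that $\limsup_n|\EE F(\mathbf R_n)-\EE F(\mathbf R)|\le2\zeta_k$ for every $k$ and every bounded $1$-Lipschitz function $F$ on $C_{\RR^d}[0,T]$. Letting $k\to\infty$ proves convergence on $[0,T]$, and $T$ was arbitrary. $\Box$

\begin{remark}
The proof of Lemma \ref{noise} uses only that the continuous clock $\Lambda_n$ is bounded on $[0,T]$ and has a nonrandom limit. How it depends on the Poisson measures is irrelevant, and it need not be adapted. The lower bound on $\alpha$ makes \eqref{donsker} applicable, while the two upper bounds are used only to show that $e_n\to0$.
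\end{remark}

\section{The Moment Stabilization Property}\label{sec5}

In \eqref{R}, substitute $s=\Lambda(z)$ and write $r\wedge(t-z)=\int_0^t1_{\{z\le v<z+r\}}dv$ for $z\le t$. Tonelli's theorem gives
\begin{equation}\label{cov}
\EE\,\bar R(t)\bar R(t')=\int_0^t\!\int_0^{t'}\rho(v,w)\,dw\,dv,\qquad\rho(v,w)=\frac1d\int_0^{v\wedge w}\lambda(z)\,m(v\vee w-z)\,dz.
\end{equation}
By Proposition \ref{fluid} and \eqref{pm}, for $v\ne w$,
\begin{equation}\label{rho}
0\le\rho(v,w)\le\max\{1,b/a\}\,\frac ad\,\big(p(|v-w|)-p(v\vee w)\big),
\end{equation}
and the upper bound is an equality when $b=a$.

\medskip

\noi{\bf Proof of Theorem \ref{mom}:}
By \eqref{psi}, $\bar Z(t)=\int_{[0,t]}\bar R\,d\pi_t$, where $\pi_t$ is the unit mass at $t$ minus the measure $\kappa(s)\phi_t(s)ds=\phi_t'(s)ds$. Since $\pi_t([v,t])=\phi_t(v)$, Fubini's theorem and \eqref{cov} yield
\begin{equation}\label{var}
\EE\,\bar Z(t)^2=\int_0^t\!\int_0^t\phi_t(t-v)\,\phi_t(t-w)\,\rho(t-v,t-w)\,dv\,dw.
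\end{equation}
The result follows from \eqref{rho}, the bound $\phi_t(t-v)\le e^{-\kappa_*v}$, and
\[
a\int_0^\infty\!\!\int_0^\infty e^{-\kappa_*(v+w)}p(|v-w|)\,dv\,dw=\frac a{\kappa_*}\int_0^\infty e^{-\kappa_*y}p(y)dy=\frac{\theta^{1-\beta}\,\Gamma(3-\beta)}{(\beta-2)\,\kappa_*^{4-\beta}}.\qquad\Box
\]

\begin{remark}\label{sharp}
The factor $b/a$ cannot be reduced when $b>a$. Choose $g$ satisfying Assumption \ref{ass} with $g(x)=-\log(1-x)$ on $[1-b/a,0]$. Then $U(t)-bt$ stays in this interval and $\kappa\equiv a$. Since $\lambda(t)\to b/a$, we have $\rho(t-v,t-w)\to(b/d)\,p(|v-w|)$ as $t\to\infty$. By dominated convergence in \eqref{var}, $\EE\,\bar Z(t)^2$ converges to the bound in Theorem \ref{mom}.
\end{remark}

\section{Fractional Ornstein-Uhlenbeck Process}\label{sec6}

Let $b=a$. We couple $\bar Z$ with $Z_\infty$ by adding to $\bar R$ a term that stands for the sessions begun before time $0$.

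\medskip

\noi{\bf Proof of Theorem \ref{OU}:}
We first recall the stationary solution of \eqref{fou}, as in \cite{CKM}. Let $B_H$ be a two-sided fractional Brownian motion. By the choice of $\sigma$, the increments of $\sigma B_H$ over intervals $I$ and $I'$ have covariance
\begin{equation}\label{fbm}
\frac ad\int_I\int_{I'}p(|v-w|)\,dv\,dw.
\end{equation}
The process
\[
\sigma\kappa\int_0^\infty e^{-\kappa s}\big(B_H(t)-B_H(t-s)\big)ds=\sigma B_H(t)-\sigma\kappa\int_{-\infty}^te^{-\kappa(t-s)}B_H(s)ds
\]
is stationary, since $B_H$ has stationary increments. Differentiating the last integral shows that it solves \eqref{fou}. It satisfies \eqref{init} by \eqref{fbm} and Fubini's theorem. So it has the law of $Z_\infty$, which is therefore stationary.

Now let $Q(v)=B(ap(v)/d)$ for $v>0$, where $B$ is a standard Brownian motion independent of $\bar R$. Then $\EE\,Q(v)Q(w)=(a/d)\,p(v\vee w)$ and $\EE|Q(v)|\le Cv^{-\delta/2}$. By \eqref{cov}, the equality in \eqref{rho}, and \eqref{fbm}, the continuous centered Gaussian process $\bar R(t)+\int_0^tQ(v)dv$ has the law of $\sigma B_H$ on $\RR_+$. After enlarging the probability space to carry $Z_\infty(0)$, we may take it as the driving term in \eqref{fou}.

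Since $\bar Z(t)=\bar R(t)-\kappa\int_0^t\bar Z(s)ds$, the difference $D=Z_\infty-\bar Z$ is absolutely continuous, with $\dot D=Q-\kappa D$ and $D(0)=Z_\infty(0)$. Thus
\[
D(t)=e^{-\kappa t}Z_\infty(0)+\int_0^te^{-\kappa(t-v)}Q(v)dv.
\]
For each $S>0$, as $T\to\infty$,
\[
\EE\sup_{T\le t\le T+S}|D(t)|\le e^{-\kappa T}\,\EE|Z_\infty(0)|+C\int_0^{T+S}e^{-\kappa(T-v)}v^{-\delta/2}dv\to0.
\]
Because $Z_\infty(T+\cdot)$ has the law of $Z_\infty$, it follows that $\bar Z(T+\cdot)\Rightarrow Z_\infty$. $\Box$

\end{document}
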